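\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\rate}{\operatorname{rate}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ns}[1]{{}^{*}\!#1}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\Lose}{\mathsf{Lose}}
\newcommand{\person}[1]{\textsc{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{scholium}[theorem]{Scholium}
\newtheorem{question}[theorem]{Question}

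\title{Precision and Complexity of Semialgebraic Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a continuous semialgebraic function on a compact set, $n$ digits of the
value depend on $\alpha n+O(1)$ digits of the argument, and the best $\alpha$
is rational. For \emph{relations} (search problems), Pauly and Ziegler have
characterized computability relative to an oracle by a formula with infinitely
many quantifier alternations. It leaves open how much precision and time a
given relation requires.

We settle this for all semialgebraic relations with compact domain and closed
values. If such a relation is computable relative to any oracle, then
$\alpha n+O(1)$ input digits suffice. The best $\alpha$ is a real algebraic
number and is attained if positive. It need not be rational: \emph{every}
nonnegative real algebraic number occurs. For relations defined over $\IQ$, it
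can be calculated from a defining formula, and it is approached by oracle-free
algorithms running in time $n(\log n)^{O(1)}$. So each of these problems is
either uncomputable or solvable in quasi-linear time.

The proofs solve the infinite game behind Henkin-continuity. Up to constant
factors, its winning region is definable in a valued real closed field,
uniformly in $\alpha$.
\end{abstract}

\tableofcontents

\section{Introduction}

A numerical problem raises two questions: can it be solved to arbitrary
precision, and at what cost? For a function on a compact set $X\subseteq\IR^d$,
topology answers the first one up to an oracle: the function is relatively
computable iff it is continuous \cite{Weihrauch}. Its modulus of continuity then
tells how many digits must be read in order to print $n$ digits, and thus bounds
the running time from below \cite{Ko}. In general this number grows arbitrarily
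fast. But suppose the graph is \emph{semialgebraic}, that is, given by a Boolean
combination of polynomial inequalities. Then $\alpha n+O(1)$ digits suffice by
the \textsf{\L ojasiewicz Inequality}, and the best $\alpha$ is rational
\cite{BochnakRisler}.

Tasks like finding a root, a matrix factorization or a feasible point have a
semialgebraic specification but several valid answers. They are relations
$f:X\toto\IR^e$. From the digits of $x$, a machine has to produce those of some
$y\in f(x)$, and two expansions of the same $x$ may lead to different answers.
\person{Brattka} and \person{Hertling} \cite{BH} characterized relative
computability of closed-valued relations by the existence of a total subrelation
that is strongly continuous (lower semicontinuous). \person{Pauly} and
\person{Ziegler} \cite{PZ} replaced the quantifier over subrelations with what
they call $\omega$-fold Henkin-continuity:

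\begin{fact}\label{f:PZ}
Let $X=[0,1]^d$, and let the total relation $f:X\toto\IR$ map compact sets to
compact sets. Then $f$ is relatively computable iff, for some
$\delta_1,\delta_2,\ldots>0$, the following formula holds when read as an
infinite game:
\begin{multline}\label{e:Henkin}
\forall x_1\in X\;\exists y_1\in f(x_1)\;\;\forall x_2\in X\;\exists y_2\in f(x_2)\;\cdots\\
\bigwedge\nolimits_{\ell\geq1}\big(|x_{\ell+1}-x_\ell|\leq\delta_\ell\;\rightarrow\;
|y_{\ell+1}-y_\ell|\leq2^{-\ell}\big).
\end{multline}
\end{fact}

\person{Lim} and \person{Ziegler} \cite{LZ} have made this correspondence between
moduli of relations and moduli of algorithms quantitative, and bit-costs of
given programs with multivalued tests are analyzed in \cite{HTZ}. Neither tells
which $\delta_\ell$ are possible for a given specification. Even for
semialgebraic $f$, the Tarski--Seidenberg Theorem removes only finitely many of
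the quantifiers in (\ref{e:Henkin}). H\"older estimates are known for
semialgebraic relations that are both closed and strongly continuous
\cite{LeePham}, and there are definable selection theorems for convex or affine
values \cite{AT,ParusinskiRainer}. However, already the soft comparison
$([0,\frac23]\times\{0\})\cup([\frac13,1]\times\{1\})$ is computable without
having a continuous selection or a closed, strongly continuous, total subrelation.
The closest precedent for our result lies in automata theory:
\person{Holtmann}, \person{Kaiser} and \person{Thomas} \cite{HKT} proved that an
$\omega$-regular specification with a continuous solution has one with constant
delay, and that this is decidable.

We obtain such a theory for the real field. Call the least number of input
digits needed per output digit the \emph{rate} of $f$. Theorem~\ref{t:Main} says
that a relatively computable semialgebraic relation with compact domain has
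finite rate, and that the rates are exactly the nonnegative real algebraic
numbers. Over $\IQ$ the rate can be calculated and, for closed values, approached
in quasi-linear time without oracle. To our knowledge, not even a polynomial
time bound was available before.

Section~\ref{s:Rates} expresses rates by a game, Section~\ref{s:Tame} provides a
language for orders of magnitude, and Section~\ref{s:Game} solves the game in that
language. Section~\ref{s:Complexity} turns the solution into algorithms.
Throughout, $|\cdot|$ is the maximum norm and logarithms are binary. A relation is
identified with its graph, $f:X\toto\IR^e$ means that $f(x)\neq\emptyset$ exactly
for $x\in X$, and $X\subseteq\IR^d$ is nonempty and compact. We call $f$
\emph{pointwise closed} if every $f(x)$ is closed. \emph{Defined over $\IQ$} means
first-order definable in $(\IR,+,\cdot,<)$ without parameters, which permits real
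algebraic coefficients. Constants hidden in $O(\cdot)$ may depend on $f$.

\section{Rates for Relations}\label{s:Rates}

We use the signed digit representation \cite{Weihrauch}, written in terms of
partial sums.

\begin{definition}\label{d:Rate}
\begin{enumerate}
\item[a)] A \textsf{name} of $x\in\IR^d$ is a sequence of points
$a_n\in2^{-n}\IZ^d$, $n\geq0$, with $|a_n-a_{n-1}|\leq2^{-n}$ and limit $x$.
Machines read and write $a_0$ and the digits $2^n(a_n-a_{n-1})$.
\item[b)] A \textsf{realizer} of $f:X\toto\IR^e$ maps each name $(a_n)$ of each
$x\in X$ to a name $(b_n)$ of some $y\in f(x)$. It has \textsf{modulus} $\lambda$
if $b_0,\ldots,b_n$ depend only on the $a_j$ with $j\leq\lambda(n)$.
\item[c)] The \textsf{rate} of $f$ is
\[ \rate(f):=\inf\{\alpha>0: f\text{ has a realizer with modulus }\alpha n+O(1)\}
\;\in\;[0,\infty]. \]
\end{enumerate}
\end{definition}

Recall that $f$ is relatively computable iff it has a continuous realizer.
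We often use the following \emph{rounding rule}. If $|p_n-x|\leq2^{-n-3}$ for all
$n$, then rounding each $p_n$ to a nearest point $a_n$ of $2^{-n}\IZ^d$ gives a
name of $x$. Indeed, $|a_n-a_{n-1}|$ is a multiple of $2^{-n}$ and at most
$\frac{15}{8}2^{-n}$.

\begin{example}\label{x:Rates}
\begin{enumerate}
\item[a)] A continuous semialgebraic function $f:X\to\IR^e$ has rational rate.
\item[b)] The following compact relation $f:[0,1]^2\toto[0,1]^2$ has rate $\sqrt2$:
\[ f(x)\;=\;\big\{y:\; y_1^2\leq x_1\;\wedge\;y_2^2\leq x_2\;\wedge\;
(y_1\geq x_2\,\vee\,y_2^2\geq x_1)\big\}. \]
\end{enumerate}
\end{example}

\begin{proof}
\begin{enumerate}
\item[a)] By the rounding rule, points at distance $\delta$ have names sharing
$\log(1/\delta)-O(1)$ terms. The semialgebraic function
$\delta\mapsto\max_{|x-x'|\leq\delta}|f(x)-f(x')|$ either vanishes near $0$ or is
asymptotic to $c\delta^q$ with rational $q>0$. Accordingly the rate is $0$ or $1/q$.
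\item[b)] The selection $y_i=x_i^{1/\sqrt2}$ is H\"older with exponent $1/\sqrt2$,
so the rate is at most $\sqrt2$. Conversely, apply a realizer with modulus
$\alpha n+O(1)$ to the name obtained by rounding $x$, and let $y$ be the result.
Replacing the $i$-th coordinate of this name by zeros preserves its first
$\log(1/x_i)-O(1)$ terms and forces the $i$-th output to be $0$. Hence
\begin{equation}\label{e:Small}
y_i\;\leq\;O\big(x_i^{1/\alpha}\big).
\end{equation}
For $x_2=x_1^{1/\sqrt2}$, the relation demands $y_i\geq x_i^{1/\sqrt2}$ for some $i$.
Letting $x_1\to0$ gives $\alpha\geq\sqrt2$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Every Algebraic Number is a Rate}

\begin{proposition}\label{p:All}
Every real algebraic number $\alpha_0\geq0$ is the rate of a compact relation
$f:[0,1]^d\toto[0,1]^d$ defined over $\IQ$, where $d$ is the degree of $\alpha_0$.
\end{proposition}

\begin{proof}
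Constants have rate $0$, so let $\beta:=1/\alpha_0>0$. This is a simple eigenvalue
of the companion matrix of its minimal polynomial. It therefore has right and left
eigenvectors $\tau$ and $w$ with $w\cdot\tau=1$. The group $\mathrm{GL}_d(\IR)$ acts
transitively on pairs of a vector and a covector with product $1$. So some change of
basis, and by density a rational one, makes all entries of $\tau$ and $w$ positive.
We obtain a rational matrix $L$ with $L\tau=\beta\tau$ and $w^{T}L=\beta w^{T}$.

Take an integer $q\geq\max\{\beta,1/\beta\}$ with $qL=P-M$ for nonnegative integer
matrices $P$ and $M$. Let $f(x)$ consist of all $y\in[0,1]^d$ such that
\[ \bigwedge\nolimits_i\; y_i^q\leq x_i\qquad\text{and}\qquad
\bigvee\nolimits_i\;(2^qy_i)^q\prod\nolimits_jx_j^{M_{ij}}\;\geq\;\prod\nolimits_jx_j^{P_{ij}}. \]
For positive $x$ the numbers $c_i:=x_i^\beta/\prod_jx_j^{L_{ij}}$ satisfy
$\prod_ic_i^{w_i}=1$, so some $c_i\geq1$. Hence $f(x)$ contains every $y$ with
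$(x_i/2)^\beta\leq y_i\leq x_i^\beta$ for all $i$. As $f$ is closed, this extends to
all $x\in[0,1]^d$.

Given a name $(a_n)$ of $x_i$, put $y_i:=(a_n-2^{-n})^\beta$ for the first $n$ with
$a_n\geq3\cdot2^{-n}$, and $y_i:=0$ if there is none. Then $y_i$ lies in the above
range. After reading $a_m$, we know either $y_i$ itself or that
$0\leq y_i\leq(4\cdot2^{-m})^\beta$. This yields modulus $\alpha_0n+O(1)$.

Conversely, a realizer with modulus $\alpha n+O(1)$ satisfies (\ref{e:Small}) as
before. At the point $x_j=2^{-u\tau_j}$, the disjunction demands $2^qy_i\geq x_i^\beta$
for some $i$. Letting $u\to\infty$ gives $\alpha\geq\alpha_0$.
\end{proof}

\subsection{Rates and Games}

The following is the game of Formula~(\ref{e:Henkin}) with geometric step sizes,
except that membership is checked only in the limit, as in
\person{Schmidt}'s games \cite{Schmidt}. We write $z=(x,y)$, $z'=(x',y')$ and so on
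for points of $\IR^d\times\IR^e$.

\begin{definition}\label{d:Game}
Fix a \textsf{target} $T\subseteq\IR^d\times\IR^e$ and $\alpha>0$. For $r,s>0$, the
game $G(z_0,r,s)$ has rounds $k=0,1,2,\ldots$ In round $k$, \textsf{Adversary} (he)
picks $x_{k+1}$ and then \textsf{Solver} (she) picks $y_{k+1}$, subject to
\[ |x_{k+1}-x_k|\leq r2^{-\alpha k},\qquad|y_{k+1}-y_k|\leq s2^{-k}. \]
She wins if the \textsf{outcome} $z_\infty:=\lim_kz_k$ belongs to $T$. Let
$W=W_\alpha$ be the set of triples $(z_0,r,s)$ for which she has a winning strategy.
The target associated with $f:X\toto\IR^e$ is
$f\cup\big((\IR^d\setminus X)\times\IR^e\big)$.
\end{definition}

Abbreviate $\eta:=1-2^{-\alpha}$. Every play satisfies
$|x_\infty-x_k|\leq r2^{-\alpha k}/\eta$ and $|y_\infty-y_k|\leq2s2^{-k}$.

\begin{observation}\label{o:Game}
\begin{enumerate}
\item[a)] (Monotonicity) If $(z,r,s)\in W$, $|x'-x|+r'\leq r$ and $|y'-y|+s\leq s'$,
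then $(z',r',s')\in W$. Also $W_\alpha\subseteq W_\beta$ for $\alpha\leq\beta$.
\item[b)] If Solver follows a winning strategy, then
$(z_k,r2^{-\alpha k},s2^{-k})\in W$ for all $k$.
\item[c)] If $(z,r,s)\in W$ and $|x'-x|\leq r$, then $(x',y')\in T$ for some $y'$ with
$|y'-y|\leq2s$.
\item[d)] If, for some $k$, $\big((x',y),r2^{-\alpha k},s2^{-k}\big)\in W$ whenever
$|x'-x|\leq r/\eta$, then $(z,r,s)\in W$.
\end{enumerate}
\end{observation}

In a) and b) she keeps her strategy, in c) he moves to $x'$ and stays there, and in
d) she rests for $k$ rounds.

\begin{lemma}\label{l:Link}
For $f:X\toto\IR^e$ and $\alpha>0$, the following are equivalent:
\begin{enumerate}
\item[i)] $f$ has a realizer with modulus $\alpha n+O(1)$.
\item[ii)] For each $x\in X$ there are $y,r,s$ with $((x,y),r,s)\in W$.
\item[iii)] For each $r$ there is $s$ with $(0,r,s)\in W$.
\end{enumerate}
For pointwise closed $f$ they are also equivalent to:
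\begin{enumerate}
\item[iv)] Formula~(\ref{e:Henkin}) holds with $\delta_\ell=c2^{-\alpha\ell}$ for some $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
i)$\Rightarrow$ii): Let the modulus be $\alpha n+c$ and start at $(x,0)$. Solver
builds a name $(a_n)$ of $x_\infty$ by the rounding rule, taking $p_n:=x_k$ for the
least $k$ with $r2^{-\alpha k}/\eta\leq2^{-n-3}$. If $r$ is small, in round $k$ she knows
all $a_j$ with $j\leq\alpha k+c$. As long as these begin a name of a point of $X$, she
plays the realizer's output $y_{k+1}:=b_k$. Otherwise $x_\infty\notin X$ and she rests.
Since $b_0$ has finitely many possible values, this is legal for large $s$.

ii)$\Rightarrow$iii): The condition in ii) also holds for $x\notin X$, because $X$ is
closed. By monotonicity and compactness there are $r',s'$ with $((x,0),r',s')\in W$
for all $|x|\leq r/\eta$. Apply Observation~\ref{o:Game}d).

iii)$\Rightarrow$i): Given a name $(a_n)$ of $x\in X$, let Adversary play
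$x_{k+1}:=a_{\lceil\alpha k\rceil}$. This is legal for an $r$ depending only on $X$ and
$\alpha$. Apply the rounding rule to Solver's replies.

iii)$\Rightarrow$iv): Take $r\geq\max_{x\in X}|x|$, a matching $s$, and $j$ with
$4s\leq2^j$. Put $\delta_\ell:=r2^{-\alpha(\ell+j)}$. Let Adversary move to $x_1$ in
round $0$, move from $x_\ell$ to $x_{\ell+1}$ in round $\ell+j$, and otherwise rest.
Let $(x_\ell,y_\ell)$ be the outcome in case he never leaves $x_\ell$. Then
$y_\ell\in f(x_\ell)$ and $|y_{\ell+1}-y_\ell|\leq4s2^{-\ell-j}\leq2^{-\ell}$. Whenever
$|x_{\ell+1}-x_\ell|>\delta_\ell$, start a new play with first move $x_{\ell+1}$.

iv)$\Rightarrow$ii): Let $\tilde x_{k+1}$ be a point of $X$ nearest to Adversary's
position $x_k$, and let $y_k$ be the reply to $\tilde x_1,\ldots,\tilde x_{k+1}$ according
to (\ref{e:Henkin}). Solver plays these, and rests once one is illegal. If $r$ is small
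and $x_\infty\in X$, then $|\tilde x_\ell-x_\infty|\leq\delta_\ell/2$ for all $\ell$. So
all her moves are legal for $s=1$. Moreover $x_\infty$ could be submitted after any
$\tilde x_\ell$, which shows $\dist(y_k,f(x_\infty))\to0$.
\end{proof}

\section{Tame Conditions}\label{s:Tame}

\subsection{Semialgebraic Tools}

We freely use quantifier elimination, cylindrical decomposition, generic
differentiability, and the inequality $\dim(\overline S\setminus S)<\dim S$
\cite{BCR}. A \emph{band} is a set $\{(z,t):z\in A,\ a(z)<t<b(z)\}$ with semialgebraic
$A,a,b$, where $a=-\infty$ and $b=\infty$ are allowed. We write $g\asymp h$ if $g/h$ stays
between two positive constants. For $I\subseteq\{1,\ldots,N\}$, let $\pi_I:\IR^N\to\IR^I$
be the coordinate projection.

\begin{definition}\label{d:Sheet}
Let $S\subseteq\IR^N$ be semialgebraic of dimension $k\geq0$. Call a $k$-element set
$I$ \textsf{regular} if $\pi_I$ maps $S$ bijectively onto an open set $U_I$, with a $C^1$
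inverse $\varphi_I$. Call $S$ a \textsf{$k$-sheet} if some $I$ is regular and
$\dim\pi_I(S)<k$ for every $k$-element set $I$ that is not.
\end{definition}

Item~a) below is a weak form of the \textsf{Preparation Theorem}
\cite{Parusinski,LionRolin}. We include its proof because we need it to be effective.

\begin{lemma}\label{l:Tools}
\begin{enumerate}
\item[a)] Given finitely many semialgebraic functions $g$ on $\IR^{n+1}$, this space
splits into finitely many semialgebraic graphs $t=a(z)$ and bands such that the
following holds. On each band there is a semialgebraic $\theta(z)\neq t$, and each $g$
either vanishes there or satisfies $|g(z,t)|\asymp h(z)|t-\theta(z)|^q$ with
semialgebraic $h>0$ and $q\in\IQ$.
\item[b)] For a semialgebraic family of functions $h_c:(0,1)\to[0,\infty)$ there is
$M\in\IN$ such that, for each $c$ and all sufficiently small $\delta$, we have
$h_c(\delta)\leq\delta^{1/M}$ if $h_c$ tends to $0$ at $0$, and
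$h_c(\delta)\geq\delta^M$ if $h_c$ is positive near $0$.
\item[c)] Let $g\subseteq\IR^d\times\IR^e$ and the closed set
$\emptyset\neq Y\subseteq\IR^d$ be semialgebraic. There is a closed semialgebraic
$Y'\subseteq Y$ of smaller dimension such that each $(x,y)\in g$ with
$x\in Y\setminus Y'$ lies on a continuous selection of $g$, defined on a compact
neighbourhood of $x$ in $Y$. These selections form a semialgebraic family.
\item[d)] A closed semialgebraic set of dimension $k$ is a union
$Z_0\cup S_1\cup\cdots\cup S_p$, where $Z_0$ is closed semialgebraic of dimension $<k$
and the $S_j$ are $k$-sheets with $\overline{S_j}\subseteq S_j\cup Z_0$.
\end{enumerate}
For data defined over $\IQ$, the objects in a) and d) can be found effectively.
\end{lemma}

\begin{proof}
\begin{enumerate}
\item[a)] Here ``piecewise'' refers to finite semialgebraic partitions. Where $g\neq0$
we have piecewise $\sum_ja_jg^j=0$, with polynomials $a_j(z,t)$ that do not vanish
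simultaneously. The two largest summands are comparable, so piecewise
$|g|\asymp|a_i/a_j|^{1/(j-i)}$ with $i\neq j$. Piecewise in $z$, each of these
polynomials factors as $c(z)\prod_l(t-\xi_l(z)-\mathrm{i}\zeta_l(z))$ with real
semialgebraic $c,\xi_l,\zeta_l$. Let $\theta(z)$ be nearest to $t$ among $0$ and all the
$\xi_l(z)$; its index is piecewise constant. Then
\[ |t-\xi_l-\mathrm{i}\zeta_l|\;\asymp\;\max\{|t-\theta|,\,|\theta-\xi_l|,\,|\zeta_l|\}. \]
Split according to which term is largest and to the sign of $t-\theta$, and refine to a
cylindrical decomposition.
\item[b)] By a), near $0$ each $h_c$ vanishes or is $\asymp\delta^q$, with $q$ taken from
a finite set independent of $c$.
\item[c)] By \textsf{Hardt's Theorem} \cite[Theorem~9.3.2]{BCR}, $Y$ splits into finitely
many semialgebraic pieces $P$ over which $g$ is semialgebraically homeomorphic to a
product $P\times F_P$, compatibly with the projection. This provides continuous
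selections over $P$ through every point. Let $Y'$ be the closure of the union of the
sets $\overline P\setminus P$. Each $x\in P\setminus Y'$ has positive distance from
$Y\setminus P$. Restrict to the closed ball of radius
$\frac12\min\{1,\dist(x,Y\setminus P)\}$ around $x$.
\item[d)] For each $k$-element set $I$, the points in infinite fibres of $\pi_I$ have
an image of dimension $<k$. The other points split into finitely many pieces on which
$\pi_I$ is injective. Take a common refinement for all $I$, and let $P$ be one of its
$k$-dimensional pieces. For each $I$ with $\dim\pi_I(P)=k$ (there is at least one), the
inverse of $\pi_I|_P$ is $C^1$ on an open subset of $\IR^I$ whose complement in
$\pi_I(P)$ has dimension $<k$. The preimages of these open sets are open in $P$, so
their intersection is a sheet. Let $Z_0$ be the closure of the remaining points together
with all $\overline{S_j}\setminus S_j$.
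\end{enumerate}
The construction in a) is effective as it stands. A decomposition as in d) can be
found by exhaustive search, since the required properties are first-order.
\end{proof}

\subsection{Orders of Magnitude}

To keep track of quantities up to constant factors, we pass to an ultrapower of the
standard universe along a free ultrafilter on $\IN$; see \cite{Goldblatt}. Besides
transfer we use two principles.
\begin{itemize}
\item \emph{Underspill:} an internal statement that holds for all infinite
$C\in\ns{\IN}$ holds for some standard $C\geq1$.
\item \emph{Saturation:} if $\bigcap_{j\in\IN}A_j\subseteq\bigcup_{j\in\IN}B_j$ for
internal sets, then the same holds with $j$ ranging over a finite set.
\end{itemize}
Let $K:=\ns{\IR}$ and let $\calO\subseteq K$ be the ring of finite elements. The additive
quotient $\Gamma:=K/\calO$ is a nonzero ordered real vector space. Put
\[ v(a):=-\log|a|+\calO\;\in\Gamma\quad(a\neq0),\qquad v(0):=\infty. \]
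Thus $v(a)\geq v(a')$ iff $|a|\leq C|a'|$ for some standard $C$. A \emph{ball} is a set
$a+r\calO\subseteq K$ with $r>0$, and a \emph{box} is a product of balls, whose radii may
differ. We omit the star on functions.

\begin{definition}\label{d:Tame}
A condition on $z\in K^n$, $\gamma\in\Gamma^l$ and a standard real $\alpha>0$ is
\textsf{tame} if it is equivalent to a Boolean combination of conditions
\[ z\in\ns{A},\qquad c(\alpha)>0,\qquad
\sum\nolimits_ic_i(\alpha)\,v(g_i(z))+\sum\nolimits_jc'_j(\alpha)\,\gamma_j\geq0, \]
with semialgebraic sets $A\subseteq\IR^n$, semialgebraic functions
$g_i:\IR^n\to(0,\infty)$ and polynomials $c,c_i,c_j'\in\IQ[\alpha]$. The sets $A$ and the
functions $g_i$ do not depend on $\alpha$.
\end{definition}

Item~a) of the next lemma is a variant of quantifier elimination for real closed valued
fields \cite{CherlinDickmann}.

\begin{lemma}\label{l:Tame}
\begin{enumerate}
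\item[a)] Tame conditions are closed under quantification over $K$ and over $\Gamma$,
effectively so for data defined over $\IQ$.
\item[b)] If all variables but one $\gamma_j$ are fixed, a tame condition defines a finite
union of points and intervals in $\Gamma$.
\item[c)] For semialgebraic $g:\IR^{n+1}\to\IR$ there is a semialgebraic family of finite
sets $E(a)\subseteq\IR$ such that, for all $a\in K^n$, $v(g(a,\cdot))$ is constant on every
ball that misses $\ns{E}(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item~b) is clear.
\begin{enumerate}
\item[a)] To eliminate $\exists\gamma_j$, distinguish cases by the signs of its
coefficients $c_j'(\alpha)$ and compare each lower bound with each upper bound, clearing
denominators. To eliminate $\exists t\in K$, apply Lemma~\ref{l:Tools}a) to the $g_i$ and
to the characteristic functions of the sets $A$. On a graph, substitute for $t$. On a
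band, $v(g_i(z,t))=v(h_i(z))+q_i\gamma$ with $\gamma:=v(t-\theta(z))$. Here
$|t-\theta(z)|$ ranges over an interval $(a'(z),b'(z))$ with semialgebraic ends. So $\gamma$
ranges over all elements of $\Gamma$ with $v(b'(z))\leq\gamma\leq v(a'(z))$, a bound
being absent if $b'=\infty$ or $a'=0$. This reduces $\exists t$ to $\exists\gamma$.
\item[c)] Let $E(a)$ consist of the values at $a$ of the graphs and of the functions
$\theta$ from Lemma~\ref{l:Tools}a). A ball missing these lies in a single band, and
$v(t-\theta(a))$ is constant on it.\qedhere
\end{enumerate}
\end{proof}

\subsection{Sheets and Boxes}

Away from a set of smaller dimension, orders of magnitude do not vary along a sheet.
For boxes with equal sides, this is familiar from the valuative stratifications of
\person{Halupczok} and \person{Yin} \cite{Halupczok,HalupczokYin}. In our game the two
players' step sizes shrink at different speeds, so one exceptional set has to serve boxes
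of all shapes.

\begin{lemma}\label{l:Box}
Let $S\subseteq\IR^N$ be a $k$-sheet and $\mathcal G$ a finite set of semialgebraic
functions on $S$. There is a closed semialgebraic $Z'\subseteq\IR^N$ of dimension $<k$
such that $v\circ g$ is constant on $\ns{S}\cap Q$ for each $g\in\mathcal G$ and each box
$Q$ that misses $\ns{Z'}$. Over $\IQ$, it can be found effectively.
\end{lemma}

\begin{proof}
A $0$-sheet is a point, so let $k\geq1$. For $|I|=k$, let $p_I(z)$ be the absolute
Jacobian of $\pi_I$ on the tangent space of $S$ at $z$. It is positive if $I$ is regular
and zero otherwise. Add all $p_I$ to $\mathcal G$. Below, $J$ ranges over the
$(k-1)$-element subsets of regular sets, and $Ji$ stands for $J\cup\{i\}$. If $Ji$ is
regular, $l\notin J$ and $a\in\IR^J$, then Cramer's rule gives
\begin{equation}\label{e:Cramer}
\Big|\frac{\partial}{\partial t}\,\varphi_{Ji}(a,t)_l\Big|\;=\;
\frac{p_{Jl}}{p_{Ji}}\big(\varphi_{Ji}(a,t)\big).
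\end{equation}

For $a\in\IR^J$ and $l\notin J$ we define a finite set $E_l(a)$. If $Jl$ is regular, choose
it by Lemma~\ref{l:Tame}c) such that, on balls missing $\ns{E}_l(a)$, neither the truth of
$(a,t)\in\ns{U}_{Jl}$ nor any $v(g(\varphi_{Jl}(a,t)))$ depends on $t$. Otherwise let
$E_l(a):=\{z_l:z\in S,\ \pi_J(z)=a\}$, which is finite by (\ref{e:Cramer}). Obtain
$E_l^+(a)$ from $E_l(a)$ by adding the $l$-th coordinates of all points
$\varphi_{Ji}(a,t)$ with $Ji$ regular and $t\in E_i(a)$. Let $Z'$ be the closure of
\[ \bigcup\nolimits_J\big\{z\in\IR^N:\ z_l\in E_l^+(\pi_J(z))\text{ for all }l\notin J\big\}. \]
Its dimension is at most $k-1$.

Now let $z\in\ns{S}$, and let the box $Q$ with factors $Q_j=z_j+r_j\calO$ miss $\ns{Z'}$.
Choose $I$ minimizing $v\big(p_I(z)/\prod_{j\in I}r_j\big)$; it is regular. Fix $i\in I$
and put $J:=I\setminus\{i\}$ and $a:=\pi_J(z)$. By minimality,
\begin{equation}\label{e:Slope}
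v\big(p_{Jl}(z)/p_I(z)\big)\;\geq\;v(r_l/r_i)\qquad\text{for all }l\notin J.
\end{equation}

We claim that $Q_i$ misses $\ns{E}_i(a)$. Since $Q$ misses $\ns{Z'}$, some $Q_l$ with
$l\notin J$ misses $\ns{E}_l^+(a)$. Then $Jl$ is regular, as otherwise
$z_l\in\ns{E}_l(a)$. If $l=i$ we are done, so let $l\neq i$. The finite set
$\ns{E}_l^+(a)$ also misses a strictly larger ball, and that ball contains a closed
interval $H\supseteq Q_l$. The function $\psi(t):=\varphi_{Jl}(a,t)_i$ is defined on $H$.
By (\ref{e:Cramer}) and (\ref{e:Slope}), $v(\psi')$ is constant on $H$ and at most
$v(r_i/r_l)$. As $|\psi'|$ attains its minimum on $H$, we get $|\psi'|\geq r_i/(Cr_l)$ with
a single standard $C$. Together with $\psi(z_l)=z_i$ this gives $\psi(Q_l)\supseteq Q_i$.
So a point of $Q_i\cap\ns{E}_i(a)$ would be $\psi(t)$ for some $t\in Q_l$. Then
$\varphi_{Jl}(a,t)=\varphi_I(a,\psi(t))$ and hence $t\in\ns{E}_l^+(a)$, a contradiction.

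By the claim, $z(t):=\varphi_I(a,t)$ is defined for all $t\in Q_i$, and all
$v(g(z(t)))$ are constant. Thus $I$ remains a minimizer at $z(t)$. By (\ref{e:Cramer}),
(\ref{e:Slope}) and the Mean Value Theorem, $z(t)\in Q$. We may therefore change the
coordinates in $I$ one after another, arbitrarily within $Q$, without affecting any
$v\circ g$. Since $\pi_I$ is injective on $S$, this reaches every point of $\ns{S}\cap Q$.
\end{proof}

\section{Solving the Game}\label{s:Game}

Fix a semialgebraic target $T\subseteq\IR^d\times\IR^e$. For standard $\alpha>0$ and
$0<\kappa\in K$, write
\[ \omega(t):=\kappa t^\alpha,\qquad b:=v(\kappa),\qquad
\|z\|:=\max\big\{(|x|/\kappa)^{1/\alpha},\,|y|\big\}. \]
Think of $\omega(t)$ as Adversary's step size at the time when Solver's is about $t$.
For a \emph{level} $m\in\Gamma$ put
\[ B(z,m):=\{z':v(\|z'-z\|)\geq m\},\qquad B^\circ(z,m):=\{z':v(\|z'-z\|)>m\}. \]
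The former is a box; we call the latter an \emph{open box}. Since $v(\|\cdot\|)$ obeys the
ultrametric inequality, every point of either set can serve as its centre.

\subsection{Won Boxes}

\begin{definition}\label{d:Won}
Consider the statement ``$(z,\omega(t),Ct)\in\ns{W}$ for some standard $C$''.
\begin{enumerate}
\item[a)] Call $z$ \textsf{safe} at level $m$ if it holds for some $t>0$ with $v(t)=m$.
\item[b)] Call $B(z,m)$ \textsf{won} if it holds for every $t>0$ with $v(t)=m$.
\item[c)] Call $B^\circ(z,m)$ \textsf{won} if, for some $m_1>m$, all $B(z,m')$ with
$m<m'\leq m_1$ are won.
\end{enumerate}
\end{definition}

These notions depend on $\kappa$ only through $b$. By monotonicity, b) and c) do not
depend on the centre, and a) is unaffected if $y$ is changed within $B(z,m)$. If $z$ is
safe at level $v(t)$, then $(z,\omega(t)/C,Ct)\in\ns{W}$ for every infinite $C$.

We write $t_k:=t2^{-k}$. An internal play of $G(z,\omega(t),Ct)$ is \emph{moderate} if
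Adversary's steps $u_k:=x_{k+1}-x_k$ satisfy $|u_k|\leq\frac\eta2\omega(t_k)$ for all
$k\geq1$. His first step may be any legal one.

\begin{lemma}\label{l:Won}
\begin{enumerate}
\item[a)] Let $v(t)=m$, let $C$ be standard, and let Solver follow an internal winning
strategy in $G(z,\omega(t),Ct)$. The outcome $z_\infty$ of a moderate play lies in
$\ns{T}\cap B(z,m)$, and $B(z_\infty,m')$ is won for every $m'>m$.
\item[b)] $z$ is safe at level $m$ iff $B^\circ((x,y'),m)$ is won for some
$(x,y')\in B(z,m)$.
\item[c)] $B(z,m)$ is won iff all its points are safe at level $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item[a)] The first claim is clear. For $k\geq1$, moderation gives
$|x_\infty-x_k|\leq\omega(t_k)/2$. So $(z_\infty,\omega(t_k)/2,3Ct_k)\in\ns{W}$ by
Observation~\ref{o:Game}a+b). Given $t'$ with $v(t')>m$, take the largest $k$ with
$\omega(t_k)/2\geq\omega(t')$. Then $k\geq1$ and $t_k/t'$ is finite.
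\item[b)] If $z$ is safe, apply a) to the play in which Adversary never moves.
Conversely let $z':=(x,y')$, and let $B(z',m')$ be won for $m<m'\leq m_1$. Take
$t,\tau>0$ with $v(t)=m$ and $v(\tau)=m_1$. Every infinite $C$ satisfies $t/C<\tau$ or
$(z',\omega(t/C),t)\in\ns{W}$. By underspill so does some standard $C$, and for it the
first option fails. Hence $z'$ is safe, and so is $z$.
\item[c)] Necessity holds since every point is a centre. Conversely fix $t$ with
$v(t)=m$. For infinite $C$ we have $((x',y),\omega(t)/C,Ct)\in\ns{W}$ whenever
$|x'-x|\leq\omega(t)/\eta$. Apply underspill, and then Observation~\ref{o:Game}d) with a
standard $k$.\qedhere
\end{enumerate}
\end{proof}

By b) and c), a box is won iff for every $x'$ in its first factor there is a $y'$ in its
second such that $B^\circ((x',y'),m)$ is won. This recursion alone does not determine the
winner, because the levels are densely ordered and have no end. We will use
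induction on dimension instead.

\subsection{Removing a Sheet}

Say that the game is \emph{solved outside} $Z\subseteq\IR^{d+e}$ if some tame condition on
$(z,m,b,\alpha)$ is equivalent to ``$B(z,m)$ is won'' whenever $B(z,m)$ misses $\ns{Z}$.

\begin{proposition}\label{p:Step}
Let $Y$ be closed and semialgebraic, and let $S$ be a $k$-sheet with
$\overline S\subseteq S\cup Y$. If the game is solved outside $Y\cup S$, then it is solved
outside $Y\cup Z'$ for some closed semialgebraic $Z'$ of dimension $<k$. Over $\IQ$, this
step is effective.
\end{proposition}

The idea is that a play near $S$ follows $S$ until one of the players can leave it to his
or her advantage. Who gets this chance first does not depend on the position along $S$.

\begin{proof}
\emph{Step 1: The criterion.} For $z\in\ns{S}$ define the following two conditions, in
which $x'$ and $y'$ range over the two factors of $B(z,m)$:
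\begin{align*}
\Win(z,m)&:\quad\forall x'\;\exists y':\;B^\circ(z',m)\text{ misses }\ns{S}\text{ and is won},\\
\Lose(z,m)&:\quad\exists x'\;\forall y':\;B^\circ(z',m)\text{ misses }\ns{S}\text{ and is not won}.
\end{align*}
They exclude each other. If $B(z,m)$ misses $\ns{Y}$, they ask for the winner only of boxes
missing $\ns{(Y\cup S)}$. In that case they are equivalent to certain tame conditions, by
hypothesis and Lemma~\ref{l:Tame}a). Apply Lemma~\ref{l:Box} to all functions in these tame
conditions, to the characteristic functions of all sets in them, and to that of $T$. This
yields $Z'$.

Let $B(z,m)$ miss $\ns{(Y\cup Z')}$. If it misses $\ns{S}$ as well, the hypothesis applies.
So assume $z\in\ns{S}$. As $Y\cup Z'$ is closed, the $\|\cdot\|$-distance from $z$ to
$\ns{(Y\cup Z')}$ is attained, unless this set is empty. Hence there is $R$ with $v(R)<m$
such that $B(z,v(R))$ still misses it. Put
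\[ \Sigma:=\{\hat z\in\ns{S}:\|\hat z-z\|\leq R\}. \]
This set is internal and contains $\ns{S}\cap B(z,m)$. It is internally compact, since
$\overline S\setminus S\subseteq Y$. By the choice of $Z'$, either
$\Sigma\subseteq\ns{T}$ or $\Sigma\cap\ns{T}=\emptyset$. Likewise, for $m'\geq m$, the truth
values of $\Win(\hat z,m')$ and $\Lose(\hat z,m')$ are the same for all $\hat z\in\Sigma$.
We denote them by $\Win(m')$ and $\Lose(m')$. Consider the two statements
\begin{itemize}
\item[(W)] For some $m_1\geq m$, $\Win(m_1)$ holds and $\Lose$ fails throughout $[m,m_1]$;\\
or $z\in\ns{T}$ and $\Lose$ fails throughout $[m,\infty)$.
\item[(L)] For some $m_1\geq m$, $\Lose(m_1)$ holds and $\Win$ fails throughout $[m,m_1]$;\\
or $z\notin\ns{T}$ and $\Win$ fails throughout $[m,\infty)$.
\end{itemize}
At least one of them is true. Indeed, by Lemma~\ref{l:Tame}b), $\Win$ and $\Lose$ define
finitely many disjoint intervals (or points) in $[m,\infty)$. If there are any, take $m_1$
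in the leftmost one. We show that (W) makes $B(z,m)$ won and that (L) makes it not won.
As (W) is tame, this proves the proposition.

\medskip\noindent
\emph{Step 2: (W) implies that $B(z,m)$ is won.} Let $v(t)=m$. In the first case of (W),
pick $\tau\in(0,t]$ with $v(\tau)=m_1$. In the second, put $\tau:=0$. Consider the following
internal statement about $C$.
\begin{quote}
For all $\hat z\in\Sigma$, all positive $t'\in[\tau,t]$ and all $x'$ with
$|x'-\hat x|\leq2\omega(t')$, there is $y'$ with $|y'-\hat y|\leq Ct'$ such that
\begin{enumerate}
\item[(A)] $\big((x',y'),\,\omega(t')/C,\,Ct'\big)\in\ns{W}$, or
\item[(B)] $t'\geq2\tau$, and $(x'',y')\in\ns{S}$ for some $x''$ with
$|x''-x'|\leq\omega(t'/2)$.
\end{enumerate}
\end{quote}
It holds for infinite $C$. To see this, put $m':=v(t')$. If $t'<2\tau$ then $\Win(m')$
provides a won open box over $x'$, and (A) follows from Lemma~\ref{l:Won}b). Otherwise, as
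$\Lose(m')$ fails, some open box over $x'$ in $B(\hat z,m')$ is won or meets $\ns{S}$. This
gives (A) or (B). By underspill we may now fix a standard $C$ satisfying the statement.

Let $|x_0-x|\leq\omega(t)$. We describe an internal winning strategy in
$G\big((x_0,y),\omega(t)/C,2Ct\big)$. Before round $k$, Solver has $t_k\geq\tau$ and an
\emph{anchor} $(\hat x_k,y_k)\in\Sigma$ with $|x_k-\hat x_k|\leq\omega(t_k)$. The first anchor
is $z$. After Adversary's move, $|x_{k+1}-\hat x_k|\leq2\omega(t_k)$. She applies the statement
to the anchor, $t':=t_k$ and $x':=x_{k+1}$, and plays $y_{k+1}:=y'$. In case (A), she wins the
rest of the game by monotonicity. In case (B), $(x'',y')$ is her next anchor. It lies in
$\Sigma$, because $|x''-x|\leq(2+1/\eta)\omega(t)$ and $|y'-y|\leq2Ct$. If (A) never occurs,
then $\tau=0$, and the outcome is the limit of the anchors and lies in
$\Sigma\subseteq\ns{T}$.

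So $(x_0,y)$ is safe at level $m$. Since $t$ and $x_0$ were arbitrary, $B(z,m)$ is won by
Lemma~\ref{l:Won}c).

\medskip\noindent
\emph{Step 3: (L) implies that $B(z,m)$ is not won.} Suppose it is won. By
Lemma~\ref{l:Won}b+c), $\Lose(\hat z,m')$ implies that $B(\hat z,m')$ is not won. So in the
first case of (L) we have $m_1>m$; pick $\tau>0$ with $v(\tau)=m_1$. In the second case put
$\tau:=0$. Where $\Win(\hat z,m')$ fails, there is a \emph{trap}: a point $x'$ in the first
factor of $B(\hat z,m')$ such that every won open box
$B^\circ((x',y'),m')\subseteq B(\hat z,m')$ meets $\ns{S}$.

Let $x'$ be a trap for $(z,m)$. Choose $t$ with $v(t)=m$ and $\omega(t)\geq|x'-x|$. Fix a
standard $C$ and an internal winning strategy in $G(z,\omega(t),Ct)$. We consider the
moderate plays against it that begin with $x_1=x'$. Each is given by its later steps
$u=(u_k)_{k\geq1}$. Let $z(u)=(x(u),y(u))$ be its outcome and
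\[ \rho(u):=\min\nolimits_{\hat z\in\Sigma}\|z(u)-\hat z\|. \]
By Lemma~\ref{l:Won}a), $B^\circ(z(0),m)$ is won. It therefore meets $\ns{S}$, which means
$v(\rho(0))>m$. Call $u$ \emph{admissible} if $\rho(u)\leq\rho(0)$ and
\begin{equation}\label{e:Reserve}
|u_k|\;\leq\;\tfrac\eta2\max\Big\{0,\;\omega(t_k)-\omega\big(\sqrt{\rho(u)t_k}\big)\Big\}
\qquad\text{for all }k\geq1.
\end{equation}
This internal condition keeps part of each step in reserve for later corrections. The
sequence $u=0$ is admissible.

\smallskip
\emph{Claim: For each admissible $u$ with $\rho:=\rho(u)>\tau$ there is an admissible $u'$
with $\rho(u')\leq\rho/2$ that differs from $u$ only in one round $k$, where
$t_k^2\leq t\rho$.}

\smallskip
Put $m':=v(\rho)$ and let $\hat z\in\Sigma$ be nearest to $z(u)$. Then $m'>m$, and $\Win(m')$
fails by (L). Take a trap $x''$ for $(\hat z,m')$. As $z(u)\in B(\hat z,m')$, the quotient
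$|x''-x(u)|/\omega(\rho)$ is finite. Note that
$\omega(\sqrt{\rho t_k})=\omega(\rho)(t_k/\rho)^{\alpha/2}$. So we can choose $k$ such that
$t_k/\rho$ is finite and at least $1$, and
\[ |x''-x(u)|\;\leq\;\tfrac\eta4\,\omega\big(\sqrt{\rho t_k}\big). \]
From $v(t_k)=m'>m$ we get $k\geq1$ and $t_k^2\leq t\rho$. Obtain $u'$ by adding $x''-x(u)$
to $u_k$. Then
\begin{equation}\label{e:New}
|u_k'|\;\leq\;\tfrac\eta2\Big(\omega(t_k)-\tfrac12\,\omega\big(\sqrt{\rho t_k}\big)\Big),
\end{equation}
so $u'$ is moderate, and $x(u')=x''$. The two plays agree before round $k$, whence
$|y(u')-y(u)|\leq4Ct_k$ and $z(u')\in B(\hat z,m')$. By Lemma~\ref{l:Won}a),
$B^\circ(z(u'),m')$ is won. As $x''$ is a trap, this open box meets $\ns{S}$, necessarily
within $\Sigma$. So $\rho(u')/\rho$ is infinitesimal. Now (\ref{e:Reserve}) for $u'$ follows
in round $k$ from (\ref{e:New}), and in the other rounds from $\rho(u')\leq\rho$. This proves
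the Claim.

The Claim is internal, so by transfer of dependent choice it can be iterated along
$\ns{\IN}$, starting from $u=0$. Either we reach some $u$ with $\rho(u)\leq\tau$, or the
iteration never stops. In the latter case $\rho$ tends to $0$, and because of
$t_k^2\leq t\rho$ each round is changed only up to some stage. The sequences thus stabilize
roundwise to a moderate $u$. Their outcomes converge to $z(u)$, so $\rho(u)=0$.

In both cases we have a moderate $u$ with $\rho(u)\leq\tau$. If $\tau=0$, then
$z(u)\in\Sigma\cap\ns{T}$, contrary to $z\notin\ns{T}$. If $\tau>0$, then $B(z(u),m_1)$ has a
centre in $\Sigma$ and is won by Lemma~\ref{l:Won}a), contrary to $\Lose(m_1)$.
\end{proof}

\subsection{Winning is Tame}

\begin{theorem}\label{t:Tame}
For every semialgebraic target, ``$B(z,m)$ is won'' and ``$z$ is safe at level $m$'' are
tame conditions on $(z,m,b,\alpha)$. For targets defined over $\IQ$, they can be found
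effectively.
\end{theorem}

\begin{proof}
The game is vacuously solved outside $\IR^{d+e}$. Suppose it is solved outside a closed
semialgebraic set of dimension $k$. Write this set as $Z_0\cup S_1\cup\cdots\cup S_p$
according to Lemma~\ref{l:Tools}d). Remove the sheets one after another by
Proposition~\ref{p:Step}, each time adding $Z'$ to $Z_0$. The union of $Z_0$ with the
remaining sheets is always closed. Afterwards the game is solved outside a closed set of
dimension $<k$. By induction it is solved outside $\emptyset$. Safety is then tame by
Lemmas~\ref{l:Won}b) and \ref{l:Tame}a).
\end{proof}

\begin{corollary}\label{c:Tame}
Let $f:X\toto\IR^e$ be semialgebraic.
\begin{enumerate}
\item[a)] $\rate(f)$ is infinite or a real algebraic number. If $f$ is defined over $\IQ$,
it can be calculated from a defining formula.
\item[b)] If $f$ is pointwise closed and $0<\rate(f)<\infty$, then $f$ has a realizer with
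modulus $\rate(f)\cdot n+O(1)$.
\item[c)] For rational $\alpha>0$ there are a semialgebraic set $V\supseteq W_\alpha$ and
$D\in\IN$ such that
\begin{equation}\label{e:Sandwich}
(z,r,s)\in V\quad\Rightarrow\quad(z,r/D,Ds)\in W_\alpha.
\end{equation}
If $f$ is defined over $\IQ$, then so is $V$.
\end{enumerate}
\end{corollary}

\begin{proof}
\begin{enumerate}
\item[a)] By transfer and monotonicity, Lemma~\ref{l:Link}iii) says that $B(0,0)$ is won for
$b=0$. Substitute $z=0$ and $m=b=0$ into the tame condition. All $v(g_i(0))$ vanish, and
what remains is a Boolean combination of conditions $c(\alpha)>0$ with $c\in\IQ[\alpha]$.
The rate is the infimum of its positive solutions.

\item[b)] Let $\alpha:=\rate(f)$. We add an error tolerance $1/L$ to the input: let $W'$ be
the winning set for the exponent $\alpha$ and the target
\[ \big\{((L,x),y):\;x\notin X\ \text{ or }\ L\cdot\dist(y,f(x))\leq1\big\}. \]
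Fix $x\in X$ and put $z_L:=((L,x),0)$. For each real $\varepsilon>0$ there are $r\leq1\leq s$
with $((x,0),r,s)\in W_{\alpha+\varepsilon}$. Let $L\geq1$ and $n:=\lceil\log(4sL)\rceil$. Then
\begin{equation}\label{e:Tolerance}
(z_L,\;\eta r2^{-\varepsilon n},\;s)\in W'.
\end{equation}
Indeed, Adversary's first $n$ steps are legal in the game for $\alpha+\varepsilon$. Solver
follows her strategy from that game for $n$ rounds and then rests. His remaining steps sum
to at most $r2^{-(\alpha+\varepsilon)n}$. So if $x_\infty\in X$, then
$\dist(y_n,f(x_\infty))\leq2s2^{-n}\leq1/(2L)$ by Observation~\ref{o:Game}b+c). Meanwhile
the first input coordinate ends up at most $L+1\leq2L$.

Now consider the following condition on $\gamma,b>0$ in $\Gamma$: ``for all $L>0$ with
$v(1/L)=\gamma$, the point $z_L$ is safe at level $0$ with respect to $W'$ and $b$''. It is
tame, and $x$ and $\alpha$ are standard. So it depends only on how $b$ compares with finitely
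many real multiples of $\gamma$. By transfer of (\ref{e:Tolerance}), it holds whenever
$b=\varepsilon\gamma$ with real $\varepsilon>0$. Hence, for some real $\varepsilon_0>0$, it
holds whenever $0<b<\varepsilon_0\gamma$.

Fix an infinite $L$. We may take $b>0$ below $v(1/C)$ for any given infinite $C$, so
$(z_L,1/C,C)\in\ns{W'}$ for all infinite $C$. By underspill this holds for a standard $C$.
In the standard game $G((x,0),1/C,C)$ for $f$, let Solver play the standard parts of the
replies of an internal winning strategy, with $L$ held fixed. This is legal. If
$x_\infty\in X$, her limit $y_\infty$ is the standard part of a point within $1/L$ of
$\ns{f}(x_\infty)$, and so lies in the closed set $f(x_\infty)$. We have verified
Lemma~\ref{l:Link}ii).

\item[c)] Put $W^D:=\{(z,r,s):(z,r/D,Ds)\in W_\alpha\}$. A triple lies in
$\bigcup_{D\in\IN}\ns{W}^D$ iff $z$ is safe at level $v(s)$ for $b=v(r)-\alpha v(s)$. Since
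$\alpha$ is rational, this is a combination, by $\wedge$ and $\vee$ only, of semialgebraic
conditions and of conditions ``$h$ is finite'' and ``$h$ is infinitesimal'', with positive
semialgebraic functions $h(z,r,s)$. Replace the latter two by $h\leq i$ and $h\leq1/j$. We
obtain semialgebraic sets $V_{ij}$, increasing in $i$ and decreasing in $j$, with
\[ \bigcup\nolimits_{D\in\IN}\ns{W}^D\;=\;\bigcup\nolimits_{i\in\IN}\bigcap\nolimits_{j\in\IN}\ns{V}_{ij}. \]
By saturation, for each $i$ there are $j(i)$ and $D(i)$ with $V_{i,j(i)}\subseteq W^{D(i)}$.
The sets $\ns{V}_{i,j(i)}$ cover $\ns{W}_\alpha$, so by saturation finitely many of them do.
Let $V$ be the union of those $V_{i,j(i)}$ and $D$ the largest of their $D(i)$.\qedhere
\end{enumerate}
\end{proof}

\section{From Computability to Complexity}\label{s:Complexity}

\subsection{Relative Computability implies Finite Rate}

Call $g:X\toto\IR^e$ \emph{strongly continuous} if, for every $(x,y)\in g$,
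$\dist(y,g(x'))\to0$ as $x'\to x$ in $X$. Step~1 of the next proof is the easy direction of
the theorem of \cite{BH}. Step~2 is the method of Glaeser refinement, as used for definable
set-valued maps in \cite{AT}. The subrelation they produce need not be closed, and
Step~3 obtains the quantitative bound from Corollary~\ref{c:Tame}c).

\begin{proposition}\label{p:Finite}
A relatively computable semialgebraic $f:X\toto\IR^e$ has finite rate.
\end{proposition}

\begin{proof}
\emph{Step 1: $f$ contains a strongly continuous $f^\circ:X\toto\IR^e$.} Call a name $(a_n)$
of $x$ \emph{interior} if $|x-a_n|<2^{-n}$ for all $n$. Every point has one. Moreover
$a_0,\ldots,a_n$ extends to an interior name of any $x'$ with $|x'-a_n|<2^{-n}$: always take
the permitted next term nearest to $x'$. So let $f^\circ(x)$ consist of the values that a
fixed continuous realizer produces from interior names of $x$.

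\medskip\noindent
\emph{Step 2: $f$ contains a semialgebraic strongly continuous $g:X\toto\IR^e$.} Put
$f_0:=f$ and
\[ f_{k+1}:=\big\{(x,y)\in f_k:\ \dist(y,f_k(x'))\to0\text{ as }x'\to x\text{ in }X\big\}. \]
All $f_k$ are semialgebraic and contain $f^\circ$. Let $Y_0:=X$, and obtain $Y_{k+1}$ from
$f_k$ and $Y_k$ by Lemma~\ref{l:Tools}c), with $\emptyset'=\emptyset$. We show by induction
that $f_{k+1}$ and $f_k$ agree over $X\setminus Y_{k+1}$. Let $(x,y)\in f_k$ with
$x\notin Y_{k+1}$. For $x'\to x$ within $Y_k$, use the continuous selection through $(x,y)$.
For $x'\to x$ outside $Y_k$, use $f_k(x')=f_{k-1}(x')$ and the definition of $f_k$. Since
$Y_{d+1}=\emptyset$, we may take $g:=f_d$.

\medskip\noindent
\emph{Step 3: A strategy.} Let $X_0:=X$, and obtain $X_{i+1}$ from $g$ and $X_i$ by
Lemma~\ref{l:Tools}c). We prove by induction on $i$ that some integer $\alpha$ satisfies
\begin{equation}\label{e:Local}
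\forall(x,y)\in g\text{ with }x\notin X_i\quad\forall s>0\quad\exists r>0:\quad((x,y),r,s)\in W_\alpha.
\end{equation}
This is vacuous for $i=0$. For $i=d+1$ it finishes the proof, by Lemma~\ref{l:Link}.

Assume (\ref{e:Local}) for $i$, and take $V$ and $D$ for $\alpha$ from
Corollary~\ref{c:Tame}c). Let $(x_0,y_0)\in g$ with $x_0\in X_i\setminus X_{i+1}$. Let $\psi$
be the selection through this point, defined on the compact neighbourhood $A$ of $x_0$ in
$X_i$. Put
\begin{align*}
\hat s(\delta)&:=\delta+\sup\big\{\min\{1,\dist(\psi(a),g(x'))\}:\ a\in A,\ x'\in X,\ |x'-a|\leq\delta\big\},\\
P_\delta&:=\big\{(x',\psi(a)):\ a\in A,\ x'\in\IR^d,\ |x'-a|=\dist(x',X_i)=\delta\big\}.
\end{align*}
As $A$ is compact, $\psi$ continuous and $g$ strongly continuous, $\hat s(\delta)\to0$ for
$\delta\to0$. Let $\delta>0$ be small. Then each $z'\in P_\delta$ has some $r>0$ with
$(z',r,2\hat s(\delta))\in W_\alpha$. For $x'\in X$ this follows from (\ref{e:Local}) and
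monotonicity, and for $x'\notin X$ from closedness of $X$. Since $P_\delta$ is compact, a
single $r>0$ works for all $z'$ once we allow $3\hat s(\delta)$. Therefore
\[ \hat r(\delta):=\tfrac1{2D}\sup\big\{r\leq1:\ (z',r,3\hat s(\delta))\in V\text{ for all }z'\in P_\delta\big\} \]
is positive (we read $\sup\emptyset$ as $0$), and
$(z',\hat r(\delta),3D\hat s(\delta))\in W_\alpha$ for all $z'\in P_\delta$.

The functions $\hat r$ and $3D\hat s$ and the modulus of continuity of $\psi$ are semialgebraic
in $(x_0,y_0,\delta)$. So Lemma~\ref{l:Tools}b) provides $M$, independent of $(x_0,y_0)$, such
that for all sufficiently small $\delta$
\begin{equation}\label{e:Escape}
(z',\delta^M,\delta^{1/M})\in W_\alpha\ \text{ for all }z'\in P_\delta,\qquad
|\psi(a)-\psi(a')|\leq\delta^{1/M}\ \text{ for }|a-a'|\leq\delta.
\end{equation}

Let $\beta:=\max\{\alpha,M^2\}$ and $s>0$. Consider $G((x_0,y_0),r,s)$ for the exponent $\beta$,
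with $r<1$ small. Put $r_k:=r2^{-\beta k}$, let $a_k$ be a point of $X_i$ nearest to $x_k$, and
put $\delta_k:=|x_k-a_k|$. For small $r$, all $a_k$ lie in $A$, and (\ref{e:Escape}) applies to
all distances that occur. As long as $\delta_k^M<r_k$, which is true for $k=0$, Solver plays
$y_{k+1}:=\psi(a_{k+1})$. Then $\delta_{k+1}\leq2r_k^{1/M}$ and $|a_{k+1}-a_k|\leq4r_k^{1/M}$.
Hence both her step and $\delta_{k+1}^{1/M}$ are at most
\[ 4r_k^{1/M^2}\;\leq\;4r^{1/M^2}2^{-k}\;\leq\;s2^{-k-1}, \]
again for small $r$. In particular her move is legal. If now $\delta_{k+1}^M\geq r_{k+1}$, she
wins the rest of the game by (\ref{e:Escape}) and monotonicity. If this never happens, the
outcome lies on the graph of $\psi$. So $\beta$ satisfies (\ref{e:Local}) for $i+1$.
\end{proof}

\subsection{Finite Rate implies Quasi-Linear Time}

The set $V$ serves as a computable substitute for the winning region. Each use of it costs a
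constant number of digits, so we use it only $O(\log n)$ times. We also need that, for fixed
degree, all complex roots of a nonzero integer polynomial with $n$-bit coefficients can be
approximated up to $2^{-n}$ in time $n(\log n)^{O(1)}$ \cite{Schoenhage,Pan}.

\begin{proposition}\label{p:Time}
Let $f:X\toto\IR^e$ be pointwise closed and defined over $\IQ$, and let $\beta>\rate(f)$. Then
$f$ is computed by a Turing machine without oracle that prints the first $n$ digits in time
$n(\log n)^{O(1)}$, having read at most $\beta n+O(1)$ digits.
\end{proposition}

\begin{proof}
Choose rationals $\alpha>\rate(f)$ and $\varepsilon>0$ with $\alpha(1+\varepsilon)<\beta$. Take $V$
and $D$ from Corollary~\ref{c:Tame}c), with $D$ a power of two. By Lemma~\ref{l:Link} there are
powers of two $r_0\geq2D\max_{x\in X}|x|$ and $s_0$ with $(0,r_0,s_0)\in V$. Put $z_0:=0$,
$n_0:=0$ and
\begin{align*}
n_{j+1}&:=\lfloor(1+\varepsilon)n_j\rfloor+1,&k_j&:=n_{j+1}-n_j+\log(2D),\\
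s_{j+1}&:=s_02^{-n_{j+1}}=2Ds_j2^{-k_j},&r_{j+1}&:=r_j2^{-\lceil\alpha k_j\rceil}/D.
\end{align*}
On input $\xi\in X$, the machine computes dyadic points $z_j$ such that
\[ (z_j,r_j,s_j)\in V,\qquad|\xi-x_j|\leq r_j/(2D),\qquad|y_{j+1}-y_j|\leq3Ds_j. \]

Given $z_j$, it reads enough digits to obtain $x_{j+1}$. Then $|x_{j+1}-x_j|\leq r_j/D$. By
(\ref{e:Sandwich}), Solver wins $G(z_j,r_j/D,Ds_j)$. Let Adversary move to $x_{j+1}$ and rest.
After $k_j$ rounds she is at some $y'$ with $|y'-y_j|\leq2Ds_j$ and
$((x_{j+1},y'),r_{j+1},h)\in W_\alpha$, where $h:=s_{j+1}/2$. By monotonicity and
$W_\alpha\subseteq V$, the bounded set
\[ H:=\big\{y:\ |y-y_j|\leq3Ds_j,\ \ ((x_{j+1},y),r_{j+1},s_{j+1})\in V\big\} \]
contains a cube of radius $h$.

The machine finds $y_{j+1}\in H$ one coordinate at a time, maintaining that the slice of $H$ in
the remaining coordinates contains a cube of radius $h$. The suitable values of the next
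coordinate form a bounded set containing an interval of length $2h$. By quantifier elimination,
done once and for all, this set is described by the signs of $O(1)$ integer polynomials of
bounded degree. The left end of the component containing that interval is a root of a nonzero
one among them. So it suffices to approximate the real parts of all roots up to $h/2$ by
multiples of $h/4$, add $h$, and test these $O(1)$ candidates exactly.

The points $y_j$ converge to some $y$, with $|y-y_j|\leq6Ds_j$. By Observation~\ref{o:Game}c),
$\dist(y_j,f(\xi))\leq2Ds_j$. Hence $y\in f(\xi)$. For the $n$-th output term, apply the rounding
rule to $y_j$, where $j$ is least with $6Ds_j\leq2^{-n-3}$. Then
$n_j\leq(1+\varepsilon)n+O(1)$ and $j=O(\log n)$. The number of digits read is
\[ \log(1/r_j)+O(1)\;\leq\;\alpha n_j+O(j+1)\;\leq\;\beta n+O(1). \]
All numbers involved have $O(n)$ bits, so each of the $O(\log n)$ stages takes time
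$n(\log n)^{O(1)}$. Finally, an output digit is determined by its residue modulo $4$, and thus by
$O(1)$ bits near position $n$ of the one or two points $y_j$ concerned. So printing takes linear
time in total.
\end{proof}

\subsection{The Main Result}

\begin{theorem}\label{t:Main}
Let $X\subseteq\IR^d$ be compact, and let $f:X\toto\IR^e$ be semialgebraic and pointwise closed.
\begin{enumerate}
\item[a)] $f$ is computable relative to some oracle iff $\rate(f)<\infty$.
\item[b)] In this case $\rate(f)$ is a real algebraic number. If it is positive, $f$ has a
realizer with modulus $\rate(f)\cdot n+O(1)$.
\item[c)] Every real algebraic number $\geq0$ is the rate of such a relation, even of a compact
one defined over $\IQ$.
\item[d)] There is an algorithm that calculates $\rate(f)\in[0,\infty]$ exactly from any
definition of $f$ over $\IQ$.
\item[e)] If $f$ is defined over $\IQ$ and $\beta>\rate(f)$, then $f$ is computable without oracle
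in time $n(\log n)^{O(1)}$ from $\beta n+O(1)$ input digits.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:Main}
Let $f$ be as above and defined over $\IQ$.
\begin{enumerate}
\item[a)] Either $f$ is computable in quasi-linear time, or it is not computable relative to any
oracle.
\item[b)] For $\alpha>0$, Formula~(\ref{e:Henkin}) holds with $\delta_\ell=c2^{-\alpha\ell}$ for
some $c>0$ iff $\alpha\geq\rate(f)$.
\item[c)] It is decidable whether $f$ has a realizer with constant delay, that is, with modulus
$n+O(1)$.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{t:Main} and Corollary~\ref{c:Main}]
A realizer with a modulus is continuous, so Item~a) of the theorem follows from
Proposition~\ref{p:Finite}. Items~b) and d) are Corollary~\ref{c:Tame}a+b), Item~c) is
Proposition~\ref{p:All}, and Item~e) is Proposition~\ref{p:Time}. Items~a) and e) together give
the first part of the corollary. By Item~b), a realizer with modulus $\alpha n+O(1)$, $\alpha>0$,
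exists iff $\alpha\geq\rate(f)$. This gives the second part by Lemma~\ref{l:Link}, and the third
by Item~d).
\end{proof}

\begin{scholium}
Items~a) and b) of Theorem~\ref{t:Main} also hold for globally subanalytic relations, that is,
those definable from polynomials and analytic functions restricted to compact cubes.
\end{scholium}

Indeed, the proofs of these two items use only Lemma~\ref{l:Tools}a) and general properties of
o-minimal structures, including Hardt's Theorem \cite{vdDries}. In the subanalytic case,
Lemma~\ref{l:Tools}a) holds, again with rational exponents, by \cite{Parusinski,LionRolin}.

\section{Conclusion}

For semialgebraic search problems with compact domain and closed values, a purely topological
condition settles the cost of computation. Once such a problem has a continuous realizer, it has
one with linear modulus, and over $\IQ$ one that runs in quasi-linear time. Multivaluedness shows
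in the optimal constant: functions have rational rates, whereas the rates of relations fill out
the nonnegative real algebraic numbers.

Our time bound concerns a fixed relation, and its constants come from repeated quantifier
elimination. Also, the realizer that attains the rate exactly is obtained non-constructively.

\begin{question}
\begin{enumerate}
\item[a)] Can the modulus $\rate(f)\cdot n+O(1)$ always be achieved in polynomial time, when $f$
is defined over $\IQ$ and has positive finite rate?
\item[b)] How large can a finite rate and its algebraic degree be, in terms of the dimensions and
the degrees of the defining polynomials? What is the complexity of calculating it?
\end{enumerate}
\end{question}

\end{document}
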